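\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\big\lvert#1\big\rvert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wH}{\widehat{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Translates of a random set]{Covering a group by translates\\of a random set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a uniformly random $k$-element subset of a group $G$ of order $n$, where $k\sim\sqrt n$, and let $\tau(A)$ be the least number of translates of $A$ that cover $G$. It is proved that $\tau(A)>c\sqrt{n\log n}$ with probability tending to $1$, where $c>0$ is an absolute constant. This answers in the negative Problem~39 in Green's list of open problems, which asks whether $100\sqrt n$ translates are enough when $n$ is prime. It is also shown that, for $m\le c\sqrt{n\log n}$, the best choice of $m$ translates leaves $(1+o(1))\,ne^{-km/n}$ elements uncovered, and so is asymptotically no better than a random choice.
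\end{abstract}

\maketitle


\section{Introduction}

Let $G$ be a group of order $n$, written multiplicatively, and let $A$ be a subset of $G$ of size $k\ge1$. For $B\subseteq G$, the product set $AB$ is the union of the translates $Ab$ with $b\in B$. The \emph{covering number} of $A$ is
\[
\tau(A)=\min\big\{\abs{B}:AB=G\big\},
\]
and the least number of elements left uncovered by $m$ translates is
\[
U_m(A)=\min_{\abs{B}\le m}\,\abs{G\setminus AB}.
\]
These quantities arise in the study of additive complements, of covering codes, and of dominating sets in Cayley graphs.
\par
Choosing $m$ translates independently at random shows that
\begin{equation}
U_m(A)\le n(1-k/n)^m\le ne^{-km/n}.   \label{eqn:random_choice}
\end{equation}
Taking $m=\lceil(n/k)\log k\rceil$ and covering the remaining elements one by one, we obtain
\begin{equation}
\frac nk\le\tau(A)\le\frac nk\,(\log k+1)+1.   \label{eqn:known}
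\end{equation}
Upper bounds of this kind go back to Lorentz~\cite{Lorentz1954} and Newman~\cite{Newman1967}. In general the logarithm cannot be removed. We refer to Bollob\'as, Janson, and Riordan~\cite{Bollobas2011} for a systematic account.
\par
The subject of this paper is the covering number of a \emph{random $k$-subset} of $G$, that is, a set chosen uniformly among all subsets of size $k$. Its behaviour depends on the size of $k$. If $k$ is fixed and $n$ is large, then $\tau(A)$ is close to $n/k$ for almost all $A$~\cite{Bollobas2011}. If instead $k^2/(n\log n)\to\infty$ and $k=o(n)$, then a concentration inequality for $\abs{AB}$ and a union bound over $B$ show that $\tau(A)$ typically has larger order than $n/k$. This argument breaks down at $k\sim\sqrt n$, where there are more candidates for $B$ than there are sets $A$. Green~\cite[Problem~39]{Green} asks whether, for a prime $p$ and a random subset $A$ of $\Z/p\Z$ of size $\sqrt p$, we almost surely have
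\[
\tau(A)\le100\sqrt p.
\]
He remarks that he does not know the answer even with $1.01$ in place of $100$, and that the question is also of interest for sets of size $p^\theta$ with $\theta<1/2$. We show that the answer to his question is no, in every finite group, and that~\eqref{eqn:random_choice} is asymptotically an equality.
\begin{theorem}
\label{thm:main}
Let $A$ be a random $k$-subset of a group of order $n$, where $k\sim\sqrt n$, and write $c=1/6000$. Then, with probability tending to $1$ as $n\to\infty$,
\[
\tau(A)>c\sqrt{n\log n}
\]
and
\[
U_m(A)=(1+o(1))\,ne^{-km/n}\quad\mbox{uniformly for $0\le m\le c\sqrt{n\log n}$}.
\]
\end{theorem}
\par
We know of no earlier lower bound for $\tau(A)$ in this range with an explicit rate of growth beyond $\sqrt n$, and of no earlier asymptotic formula for $U_m(A)$. (Problems from~\cite{Green} have been circulated as challenges for automated theorem provers. The negative answer for a fixed constant may have been found in that setting, but we have not been able to confirm this.)
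\par
Theorem~\ref{thm:main} is deduced from an estimate that holds for a range of $k$ (Theorem~\ref{thm:general}). This estimate also shows that, for every constant $C$, there is some $\theta<1/2$ such that $Cn^{1-\theta}$ translates of a random set of size $n^\theta$ do not suffice (Corollary~\ref{cor:theta}). Two questions remain open. For $k\sim\sqrt n$, our lower bound and the upper bound in~\eqref{eqn:known} differ by a factor of order $\sqrt{\log n}$. For $k\sim n^\theta$ with fixed $\theta<1/2$, we do not know whether $k\,\tau(A)/n$ is unbounded.
\par
Our method shares some tools with Schmidt's determination of the peak sidelobe level of random binary sequences~\cite{Schmidt2014}, which builds on work of Alon, Litsyn, and Shpunt~\cite{Alon2010}. The key observation in~\cite{Schmidt2014} is that the autocorrelations at different shifts are almost independent, because the tuples of indices that tie two shifts together are rarer than the others by a power of $n$. This saving leaves room for moments of slowly growing order, which are then combined with the inequalities of Bonferroni and McDiarmid. We reveal the elements $a$ of $A$ one at a time and apply these two inequalities to the points of $aB$. A Bonferroni inequality of order about $\sqrt{\log n}$ bounds the number of new points in $aB$ by a count of tuples of earlier representations of these points. Since the autocorrelations of $A$ are small, the representations that tie many points of $aB$ together can be set aside. McDiarmid's inequality then shows that the count can be recovered from a small random sample of $B$, so that a union bound is needed only over samples.
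\par
The estimator that we use for this purpose is a truncated form of the one given by Goodman~\cite{Goodman1949} and by Good and Toulmin~\cite{Good1956} for the number of unseen species. The idea of replacing a set by a short fingerprint before taking a union bound is familiar from the container method~\cite{Balogh2015},~\cite{Saxton2015}, and Alon and Pham~\cite{Alon2025} use a related idea to study sumsets in random sets.
\par
Theorem~\ref{thm:main} also applies to additive complements in the integers. By reduction modulo $n$, for almost all subsets $A$ of $\{1,\dots,n\}$ of size $\lfloor\sqrt n\rfloor$, every $B\subseteq\Z$ with $A+B\supseteq\{1,\dots,n\}$ has more than $c\sqrt{n\log n}$ elements. In contrast, the set of squares up to $n$ has the same size and admits such a set $B$ with $O(\sqrt n)$ elements.


\section{Preliminary Results}

This section contains three propositions. The first two are deterministic statements about an arbitrary set $B$. Proposition~\ref{pro:nets} uses two small subsets of $B$ to locate the points that are covered very often and the translates that overlap heavily. Proposition~\ref{pro:sample} shows that, away from these, a third small subset of $B$ determines the relevant counts of tuples. Proposition~\ref{pro:martingale} states that a random set $A$ behaves typically with respect to all triples of small sets at once.
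\par
Throughout, $G$ is a group of order $n$, where $n$ exceeds a suitable absolute constant, $k$ is a positive integer, and $J$ is a positive even integer such that
\begin{equation}
J\big(J+\log\log n+\abs{\log(k^2/n)}\big)\le\frac{\log n}{2000}.   \label{eqn:hyp}
\end{equation}
We write
\[
\nu=n^{1/100},\qquad q=\frac{\min\{1,k^2/n\}}{e^{6J}\log n},\qquad R=\frac{4\log n}{q}.
\]
The left-hand side of~\eqref{eqn:hyp} is at most $\frac1{20}\log\nu$, and $(J+1)\log(2R/q)$ is at most $20$ times this left-hand side. Since $J\ge2$, it follows that
\begin{equation}
e^J\le\nu^{1/40},\qquad \nu^{-1/40}\le k^2/n\le\nu^{1/40},\qquad (2R/q)^{J+1}\le\nu.   \label{eqn:sizes}
\end{equation}
In particular $1\le R\le\nu$ and $q\ge1/\nu$. We call an integer $m$ \emph{relevant} if
\[
e^{-J}\le km/n\le J/100.
\]
By~\eqref{eqn:sizes}, every relevant $m$ satisfies $\nu^{49}\le m\le\nu^{51}$.
\par
We generate $A$ as $\{a_1,\dots,a_k\}$, where $a_i$ is chosen uniformly from $G\setminus A_{i-1}$ and $A_i=\{a_1,\dots,a_i\}$.

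\subsection{~}

The analogue of the peak sidelobe level for the set $A$ is
\[
\Delta(A)=\max_{g\ne1}\,\abs{A\cap Ag}.
\]
Thus $\abs{Ag\cap Ah}\le\Delta(A)$ whenever $g\ne h$. A crude bound will suffice.
\begin{lemma}
\label{lem:autocorrelation}
We have $\Pr[\Delta(A)>\nu]\le n\,2^{-\nu/3}$.
\end{lemma}
\begin{proof}
Suppose that $\abs{A\cap Ag}>\nu$, so that $\{y,yg\}\subseteq A$ for more than $\nu$ elements $y$. The pair belonging to $y$ can meet only the pairs belonging to $yg$ and $yg^{-1}$. Hence $A$ contains $s=\lceil\nu/3\rceil$ disjoint such pairs. For fixed $g\ne1$, this has probability at most
\[
\binom ns\Big(\frac kn\Big)^{2s}\le\Big(\frac{ek^2}{ns}\Big)^s\le2^{-s}
\]
by~\eqref{eqn:sizes}. Now sum over $g$.
\end{proof}
\par
The next lemma is the simplest form of the existence of $\epsilon$-nets~\cite{Haussler1987}.
\begin{lemma}
\label{lem:net}
Let $\mathcal F$ be a family of at most $n^3$ subsets of a nonempty finite set $B$ and let $0<p\le1$. Then some subset of $B$ of size at most $2p\abs{B}$ meets every member of $\mathcal F$ that has more than $4p^{-1}\log n$ elements.
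\end{lemma}
\begin{proof}
Select the elements of $B$ independently with probability $p$. More than $2p\abs B$ are selected with probability at most $1/2$, and each member of $\mathcal F$ of the stated size is missed with probability at most $n^{-4}$.
\end{proof}
\par
Given subsets $B_0$ and $B_1$ of $G$, define $D_i=A_iB_0$ for $0\le i\le k$. These points will be discarded. For $1\le i\le k$ and $a\in G$, define
\[
N_i(a)=\big\{y\in G:\ (aB_1\setminus D_{i-1})\cap A_{i-1}y\ne\emptyset\big\}.
\]
We think of the elements of $N_i(a)$ as being linked to $a$. Given also $B\subseteq G$ and $b\in B$, the number of linked representations of the point $ab$ is
\[
\ell_i(a,b)=\bigabs{\{y\in B\cap N_i(a):\ ab\in A_{i-1}y\}}.
\]
Such representations cannot be ignored. For example, if $G$ is abelian and $B=A$, then $ab=ba$ gives almost every covered point a second representation. The following proposition shows that a point rarely has more than one of them.
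\begin{proposition}
\label{pro:nets}
Suppose that $\Delta(A)\le\nu$ and let $B$ be a subset of $G$ of relevant size $m$. Then $B$ has subsets $B_0$ and $B_1$, each of size at most $2qm$, such that the following hold for all $i$.
\begin{enumerate}
\item[(i)] Every $x\in G\setminus D_i$ lies in $A_iy$ for at most $R$ elements $y\in B$.
\item[(ii)] If $a\in G$ and $y\notin N_i(a)$, then $\abs{(aB\setminus D_{i-1})\cap A_{i-1}y}\le m\nu^{-6}$.
\item[(iii)] For each $a\in G$, we have $\ell_i(a,b)\ge2$ for at most $4\nu^{17}$ elements $b\in B$.
\item[(iv)] We have $\ell_i(a,b)\ge1$ for at most $4\nu^{110}$ pairs $(a,b)\in G\times B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:net} with $p=q$ to the sets $\{y\in B:x\in A_iy\}$, indexed by $i$ and $x$, and call the resulting subset $B_0$. If $x\notin D_i$, then the corresponding set misses $B_0$, which gives~(i).
\par
Next apply Lemma~\ref{lem:net} with $p=\nu^7/m$ to the sets
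\[
\{b\in B:\ ab\in A_{i-1}y\setminus D_{i-1}\},
\]
indexed by $i$, $a$, and $y$. We obtain a subset $B_1$ with $\abs{B_1}\le2\nu^7\le2qm$. If $y\notin N_i(a)$, then the corresponding set misses $B_1$ and so has at most $4m\nu^{-7}\log n\le m\nu^{-6}$ elements. This gives~(ii).
\par
By~(i) we have $\abs{B\cap N_i(a)}\le R\abs{B_1}\le2\nu^8$. If $\ell_i(a,b)\ge2$, then $ab\in Ay\cap Ay'$ for two distinct elements $y$ and $y'$ of $B\cap N_i(a)$. Each choice of $y$ and $y'$ leaves at most $\nu$ possibilities for $b$, which gives~(iii).
\par
Finally, at most $n\abs{B_1}\le2\nu^{107}$ pairs $(a,b)$ have $b\in B_1$. If $b\notin B_1$ and $\ell_i(a,b)\ge1$, then there are $y\in B$ and $b_1\in B_1$ such that $ab$ and $ab_1$ both lie in $Ay$. Hence
\[
a\in Ayb^{-1}\cap Ayb_1^{-1},
\]
and this set has at most $\nu$ elements since $b\ne b_1$. The number of such pairs is therefore at most $m^2\abs{B_1}\,\nu\le2\nu^{110}$, which gives~(iv).
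\end{proof}

\subsection{~}

For real $z$ and a nonnegative integer $r$, write
\[
\beta_z(r)=\sum_{j=0}^Jz^j\binom rj.
\]
Part~(i) of the following lemma is the Bonferroni inequality of order $J$, together with a bound for its error.
\begin{lemma}
\label{lem:bonferroni}
Let $r$ be a nonnegative integer. Then
\begin{enumerate}
\item[(i)] $\one[r=0]\le\beta_{-1}(r)\le\one[r=0]+2^{-J}\beta_2(r)$;
\item[(ii)] $0<\beta_2(r)\le\beta_2(r+1)\le3\beta_2(r)$;
\item[(iii)] $\abs{\beta_z(r)}\le q\nu$ whenever $r\le R$ and $\abs z\le2/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\beta_{-1}(0)=1$ and, since $J$ is even, $\beta_{-1}(r)=\binom{r-1}{J}\le\binom rJ$ for $r\ge1$. This proves~(i). Part~(ii) follows from
\[
\beta_2(r+1)-\beta_2(r)=\sum_{j=1}^J2^j\binom r{j-1}\le2\beta_2(r).
\]
For~(iii), we use~\eqref{eqn:sizes} to get $\abs{\beta_z(r)}\le2(2R/q)^J\le q\nu$.
\end{proof}
\par
Let $S$ be a subset of $\{1,\dots,k\}$, which will index the elements of $A$ that we set aside, and write
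\[
Z_i=\{a_h:\ h\le i,\ h\notin S\}.
\]
For $C\subseteq G$ and $a,b\in G$, let
\[
\rho_i(C;a,b)=\bigabs{\{y\in C\setminus N_i(a):\ ab\in Z_{i-1}y\}}.
\]
For $z\in\{-1,2\}$ and a set $B$ of size $m$, define
\begin{equation}
H_{i,z}(a)=\frac1m\sum_{\substack{b\in B\\ab\notin D_{i-1}}}\beta_z\big(\rho_i(B;a,b)\big).   \label{eqn:def_H}
\end{equation}
We shall estimate this quantity from a subset $B_2$ of $B$ by
\begin{equation}
\wH_{i,z}(a)=\frac1{qm}\sum_{\substack{b\in B_2\\ab\notin D_{i-1}}}\beta_{z/q}\big(\rho_i(B_2;a,b)\big).   \label{eqn:def_H_hat}
\end{equation}
The accuracy of the estimate is controlled by the bounded differences inequality.
\begin{lemma}[McDiarmid~\cite{McDiarmid1989}]
\label{lem:mcdiarmid}
Let $Y$ be a real function of finitely many independent random variables $\xi_y$, and suppose that altering $\xi_y$ alone changes $Y$ by at most $c_y$. Then, for $t>0$,
\[
\Pr\big[\abs{Y-\E[Y]}\ge t\big]\le2\exp\Big(-2t^2\Big/\sum_yc_y^2\Big).
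\]
\end{lemma}
\begin{proposition}
\label{pro:sample}
Let $A$, $B$, $B_0$, and $B_1$ be as in Proposition~\ref{pro:nets} and let $S$ be a subset of $\{1,\dots,k\}$. Then $B$ has a subset $B_2$ of size at most $2qm$ such that
\[
\bigabs{\wH_{i,z}(a)-H_{i,z}(a)}\le1/\nu
\]
for all $1\le i\le k$, all $z\in\{-1,2\}$, and all $a\in G\setminus A_{i-1}$.
\end{proposition}
\begin{proof}
Form $B_2$ by selecting the elements of $B$ independently with probability $q$. Fix $i$, $z$, and $a$. Since $a\notin Z_{i-1}$, the element $b$ is not among those counted by $\rho_i(B;a,b)$. Hence
\[
\E\bigg[\one[b\in B_2]\binom{\rho_i(B_2;a,b)}{j}\bigg]=q^{j+1}\binom{\rho_i(B;a,b)}{j}
\]
for all $b\in B$ and $j\ge0$, and therefore $\E[\wH_{i,z}(a)]=H_{i,z}(a)$.
\par
Regard $\wH_{i,z}(a)$ as a sum over all $b\in B$ with $ab\notin D_{i-1}$, in which the terms with $b\notin B_2$ are zero. By Proposition~\ref{pro:nets}~(i) and Lemma~\ref{lem:bonferroni}~(iii), each term has absolute value at most $\nu/m$. For $y\in B$, let $d_y$ be the number of these $b$ for which $y$ is counted by $\rho_i(B;a,b)$. Parts~(ii) and~(i) of Proposition~\ref{pro:nets} give
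\[
d_y\le m\nu^{-6}\qquad\mbox{and}\qquad\sum_{y\in B}d_y\le Rm,
\]
respectively. Adding $y$ to $B_2$ or removing it affects at most $d_y+1$ terms. We may therefore take $c_y=2\nu(d_y+1)/m$ in Lemma~\ref{lem:mcdiarmid}, and
\[
\sum_{y\in B}c_y^2\le\frac{4\nu^2}{m^2}\,(m\nu^{-6}+1)(R+1)\,m\le16\nu^{-3}.
\]
Thus the required inequality fails for the given $i$, $z$, and $a$ with probability at most $2e^{-\nu/8}$. There are at most $2n^2$ such triples, and $\abs{B_2}>2qm$ with probability at most $1/2$. Since $4n^2e^{-\nu/8}<1/2$, a suitable set $B_2$ exists.
\end{proof}

\subsection{~}

The right-hand side of~\eqref{eqn:def_H_hat} involves $B$ only through $m$, $B_0$, $B_1$, and $B_2$. This motivates the following definition.
\begin{definition}
A \emph{sketch} is a tuple $(m,B_0,B_1,B_2)$, where $m$ is relevant and $B_0$, $B_1$, and $B_2$ are subsets of $G$ of size at most $2qm$.
\end{definition}
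\par
Write
\[
M=e^{3J}\qquad\mbox{and}\qquad\Lambda=e^{-5J}k,
\]
so that $\Lambda\ge\nu^{49}$ by~\eqref{eqn:sizes}. For a sketch and a set $S$, define
\[
f_i(a)=\min\big\{M,\wH_{i,2}(a)\big\}\qquad\mbox{and}\qquad g_i(a)=\min\big\{1,\max\{0,\wH_{i,-1}(a)\}\big\}.
\]
These functions take values in $[0,M]$ and $[0,1]$, respectively. They depend only on the sketch, on $a_1,\dots,a_{i-1}$, and on $S\cap\{1,\dots,i-1\}$. A bar will denote the average over $G\setminus A_{i-1}$, as in $\bar f_i$ and $\bar g_i$. We call $S$ \emph{admissible} for the sketch if $f_i(a_i)=M$ for every $i\in S$. We also write $w_i=(1-m/n)^{k-i}$.
\begin{proposition}
\label{pro:martingale}
With probability at least $1-e^{-\Lambda/2}$, the following hold for every sketch and every set $S$ that is admissible for it:
\begin{equation}
\sum_{i=1}^tf_i(a_i)\le5\sum_{i=1}^t\bar f_i+M\Lambda\qquad\mbox{for $1\le t\le k$},   \label{eqn:mart_f}
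\end{equation}
and
\begin{equation}
\sum_{i=1}^kw_i\big(g_i(a_i)-\bar g_i\big)\le e^{-J}k+e^J\bigg(\frac3M\sum_{i=1}^k\bar f_i+\Lambda\bigg).   \label{eqn:mart_g}
\end{equation}
\end{proposition}
\begin{proof}
Fix a sketch. Let either $\lambda=1$ and $h_i=f_i/M$, or $\lambda=e^{-J}$ and $h_i=w_ig_i$. In both cases $h_i$ takes values in $[0,1]$. For $0\le t\le k$, define
\[
Y_t=\sum_S\exp\bigg(\sum_{i=1}^t\Big(\lambda h_i(a_i)-(\lambda+\lambda^2)\bar h_i-3\bar f_i/M\Big)\bigg),
\]
where $S$ ranges over the admissible subsets of $\{1,\dots,t\}$. Then $Y_0=1$.
\par
An admissible subset $S$ of $\{1,\dots,t-1\}$ always contributes to $Y_t$, and $S\cup\{t\}$ contributes the same amount if $f_t(a_t)=M$. All terms of $Y_t$ arise in this way. Conditional on $a_1,\dots,a_{t-1}$, the element $a_t$ is uniform on $G\setminus A_{t-1}$. Using $e^x\le1+x+x^2$ for $0\le x\le1$ and Markov's inequality, we find that the conditional expectation of
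\[
\big(1+\one[f_t(a_t)=M]\big)\,e^{\lambda h_t(a_t)}
\]
is at most
\[
1+(\lambda+\lambda^2)\bar h_t+e\bar f_t/M\le\exp\big((\lambda+\lambda^2)\bar h_t+3\bar f_t/M\big).
\]
Hence $\E[Y_t]\le\E[Y_{t-1}]$, so that $\Pr[Y_t>e^\Lambda]\le e^{-\Lambda}$ for each $t$.
\par
If $S$ is admissible, then so is $S\cap\{1,\dots,t\}$. Thus $Y_t\le e^\Lambda$ implies that
\[
\lambda\sum_{i=1}^th_i(a_i)\le(\lambda+\lambda^2)\sum_{i=1}^t\bar h_i+\frac3M\sum_{i=1}^t\bar f_i+\Lambda
\]
for every admissible $S$. The first choice of $\lambda$ and $h_i$ gives~\eqref{eqn:mart_f}, and the second choice with $t=k$ gives~\eqref{eqn:mart_g}. So, for a fixed sketch, the conclusion fails with probability at most $(k+1)e^{-\Lambda}$.
\par
It remains to count the sketches. Every relevant $m$ satisfies
\[
qm\le\frac{k^2}{ne^{6J}\log n}\cdot\frac{Jn}{100k}=\frac{Je^{-J}\Lambda}{100\log n}\le\frac{\Lambda}{100\log n}.
\]
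For each such $m$ there are at most $(n+1)^{6qm}\le e^{\Lambda/10}$ choices for the three sets. The proposition follows since $(k+1)\,n\,e^{\Lambda/10}\le e^{\Lambda/2}$.
\end{proof}


\section{Proof of Main Theorem}

We first establish the general estimate announced in the introduction.
\begin{theorem}
\label{thm:general}
Let $n$ be sufficiently large, and let $k$ and the positive even integer $J$ satisfy~\eqref{eqn:hyp}. Let $A$ be a random $k$-subset of a group $G$ of order $n$. Then, with probability at least $1-1/n$, every $B\subseteq G$ with $k\abs B/n\le J/100$ satisfies
\[
\frac{\abs{G\setminus AB}}{n}\ge e^{-k\abs B/n}-e^{-J/4}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:autocorrelation} and Proposition~\ref{pro:martingale}, with probability at least $1-1/n$ we have both $\Delta(A)\le\nu$ and the conclusion of Proposition~\ref{pro:martingale}. Fix $a_1,\dots,a_k$ with these properties. Let $B$ have size $m$, write $K=km/n$, and assume that $K\le J/100$. If $K<e^{-J}$, then
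\[
\abs{G\setminus AB}/n\ge1-K\ge e^{-K}-e^{-2J},
\]
so we may assume that $m$ is relevant. Write $\delta=1/\nu$ and note that $\delta\le e^{-2J}$.
\par
{\itshape The sketch of $B$.} Choose $B_0$ and $B_1$ according to Proposition~\ref{pro:nets}. The function $H_{i,2}$ in~\eqref{eqn:def_H} depends on $S$ only through $S\cap\{1,\dots,i-1\}$, so we can define $S$ recursively by the rule
\[
i\in S\quad\mbox{if and only if}\quad H_{i,2}(a_i)>M+\delta.
\]
For this $S$, choose $B_2$ according to Proposition~\ref{pro:sample}. Then $(m,B_0,B_1,B_2)$ is a sketch. For $i\in S$ we have $\wH_{i,2}(a_i)>M$, so that $S$ is admissible and~\eqref{eqn:mart_f} and~\eqref{eqn:mart_g} hold. Proposition~\ref{pro:sample} also gives
\begin{align}
H_{i,2}(a_i)&\le f_i(a_i)+\delta\qquad\mbox{for $i\notin S$},   \label{eqn:H_f}\\
\min\{1,H_{i,-1}(a_i)\}&\le g_i(a_i)+\delta\qquad\mbox{for all $i$}.   \label{eqn:H_g}
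\end{align}
\par
For $0\le i\le k$ and $x\in G$, let $r_i(x)$ be the number of $y\in B$ with $x\in Z_iy$. Define
\[
P_i=\frac1n\sum_{x\notin D_i}\beta_2(r_i(x))\qquad\mbox{and}\qquad u_i=\frac1n\,\bigabs{\{x\notin D_i:\ r_i(x)=0\}},
\]
so that $P_0=u_0=1$. By Proposition~\ref{pro:nets}~(i) we have $r_i(x)\le R$ for $x\notin D_i$. Hence, by Lemma~\ref{lem:bonferroni}, every value of $\beta_2$ or $\beta_{-1}$ occurring in $P_i$ or in~\eqref{eqn:def_H} lies in $[0,\nu]$. For all $a\in G$ and $b\in B$ we have
\begin{equation}
\rho_i(B;a,b)\le r_{i-1}(ab)\le\rho_i(B;a,b)+\ell_i(a,b).   \label{eqn:rho_r}
\end{equation}
\par
{\itshape The averages.} For fixed $b$, the product $ab$ runs through $G$ as $a$ does. From~\eqref{eqn:rho_r} and Lemma~\ref{lem:bonferroni}~(ii) we therefore obtain
\[
\frac1n\sum_{a\in G}H_{i,2}(a)\le P_{i-1}.
\]
By Proposition~\ref{pro:nets}~(iv), we have $\rho_i(B;a,b)=r_{i-1}(ab)$ for all but $4\nu^{110}$ pairs $(a,b)$. Thus Lemma~\ref{lem:bonferroni}~(i) gives
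\[
\frac1n\sum_{a\in G}H_{i,-1}(a)\le\frac1n\sum_{x\notin D_{i-1}}\beta_{-1}(r_{i-1}(x))+\frac{4\nu^{111}}{mn}\le u_{i-1}+2^{-J}P_{i-1}+\delta.
\]
The functions $H_{i,z}$ take values in $[0,\nu]$, so their averages over $G\setminus A_{i-1}$ exceed their averages over $G$ by at most $k\nu/(n-k)\le\delta$. On $G\setminus A_{i-1}$ we have $f_i\le H_{i,2}+\delta$ and $g_i\le H_{i,-1}+\delta$ by Proposition~\ref{pro:sample}. Hence
\begin{equation}
\bar f_i\le P_{i-1}+2\delta\qquad\mbox{and}\qquad\bar g_i\le u_{i-1}+2^{-J}P_{i-1}+3\delta.   \label{eqn:averages}
\end{equation}
\par
{\itshape The moments.} Since $D_{i-1}\subseteq D_i$, we have $P_i\le P_{i-1}$ for $i\in S$. If $i\notin S$, then $r_i$ is obtained from $r_{i-1}$ by adding $1$ on $a_iB$, so that
\[
P_i\le P_{i-1}+\frac2n\sum_{\substack{b\in B\\a_ib\notin D_{i-1}}}\beta_2\big(r_{i-1}(a_ib)\big)
\]
by Lemma~\ref{lem:bonferroni}~(ii). If $\ell_i(a_i,b)\le1$, then the same lemma and~\eqref{eqn:rho_r} show that the summand is at most $3\beta_2(\rho_i(B;a_i,b))$. By Proposition~\ref{pro:nets}~(iii), the other summands add up to at most $4\nu^{18}\le\delta m/2$. Together with~\eqref{eqn:H_f} and $f_i\ge0$, this gives
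\[
P_i\le P_{i-1}+\frac mn\big(6f_i(a_i)+7\delta\big)\qquad\mbox{for all $i$}.
\]
Summing over $i\le t$ and using~\eqref{eqn:mart_f} and~\eqref{eqn:averages}, we get
\[
P_t\le1+\frac{30m}{n}\sum_{i=0}^{t-1}P_i+K\big(67\delta+6e^{-2J}\big)\le2+\frac{30m}{n}\sum_{i=0}^{t-1}P_i.
\]
It follows by induction on $t$ that
\begin{equation}
P_t\le2(1+30m/n)^t\le2e^{30K}\le2e^{0.3J}\qquad\mbox{for $0\le t\le k$}.   \label{eqn:moment}
\end{equation}
In particular $\bar f_i\le3e^{0.3J}$ for all $i$. Since $S$ is admissible,~\eqref{eqn:mart_f} gives
\begin{equation}
\abs S\le\frac1M\sum_{i=1}^kf_i(a_i)\le15e^{-2.7J}k+\Lambda\le16e^{-J}k,   \label{eqn:size_S}
\end{equation}
and~\eqref{eqn:mart_g} gives
\begin{equation}
\sum_{i=1}^kw_i\big(g_i(a_i)-\bar g_i\big)\le\big(e^{-J}+9e^{-1.7J}+e^{-4J}\big)k\le11e^{-J}k.   \label{eqn:sum_g}
\end{equation}
\par
{\itshape The uncovered points.} Since $B_0\subseteq B$, a point that is counted by $u_{i-1}$ but not by $u_i$ has the form $a_ib$ with $b\in B$. For such a point we have $a_ib\notin D_{i-1}$ and, by~\eqref{eqn:rho_r}, $\rho_i(B;a_i,b)=0$. Hence Lemma~\ref{lem:bonferroni}~(i) and~\eqref{eqn:H_g} give
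\[
u_{i-1}-u_i\le\frac mn\,\min\{1,H_{i,-1}(a_i)\}\le\frac mn\big(g_i(a_i)+\delta\big).
\]
By~\eqref{eqn:averages}, this implies
\[
u_i-\Big(1-\frac mn\Big)u_{i-1}\ge-\frac mn\big(g_i(a_i)-\bar g_i+2^{-J}P_{i-1}+4\delta\big).
\]
Multiply by $w_i$ and sum over $i$. The left-hand side telescopes, and we obtain from~\eqref{eqn:moment} and~\eqref{eqn:sum_g} that
\[
u_k-(1-m/n)^k\ge-K\big(11e^{-J}+2^{1-J}e^{0.3J}+4\delta\big)\ge-17Ke^{-0.39J},
\]
using $\log2>0.69$. The points counted by $u_k$ lie outside $Z_kB$, and the elements $a_i$ with $i\in S$ account for at most $\abs Sm$ further points of $AB$. Therefore~\eqref{eqn:size_S} gives
\[
\frac{\abs{G\setminus AB}}{n}\ge(1-m/n)^k-33Ke^{-0.39J}.
\]
Since $K\le J/100$ and $Je^{-0.14J}<2.7$, the last term is at most $0.9\,e^{-J/4}$ in absolute value. Moreover,
\[
(1-m/n)^k\ge e^{-K-Km/n}\ge e^{-K}-m/n,
\]
and $m/n\le\nu^{-49}\le0.1\,e^{-J/4}$. This completes the proof.
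\end{proof}
\par
Theorem~\ref{thm:main} is obtained by taking $J$ nearly as large as~\eqref{eqn:hyp} allows.
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be the largest even integer not exceeding $\frac1{50}\sqrt{\log n}$. Since $k\sim\sqrt n$, the left-hand side of~\eqref{eqn:hyp} is asymptotic to $\frac1{2500}\log n$, so that~\eqref{eqn:hyp} holds for large $n$. For $m\le c\sqrt{n\log n}$ and large $n$ we have $km/n\le J/100$. By Theorem~\ref{thm:general} and~\eqref{eqn:random_choice}, with probability at least $1-1/n$,
\[
\big(1-e^{-0.24J}\big)\,ne^{-km/n}\le U_m(A)\le ne^{-km/n}
\]
for all such $m$. Since $J\to\infty$, this proves the second assertion. The lower bound is positive, which proves the first.
\end{proof}
\par
Keeping $J$ fixed instead gives a result for smaller sets. It improves on~\eqref{eqn:known} only when $\theta$ is close to $1/2$.
\begin{corollary}
\label{cor:theta}
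Let $0<\theta<1/2$ and let $A$ be a random $k$-subset of a group of order $n$, where $k\sim n^\theta$. Then, with probability tending to $1$ as $n\to\infty$,
\[
\tau(A)\ge\frac{1}{4\cdot10^5\,(1-2\theta)}\cdot\frac nk.
\]
\end{corollary}
\begin{proof}
Write $y=1/(2000(1-2\theta))$, so that the claim is $\tau(A)\ge(y/200)\,n/k$. This follows from~\eqref{eqn:known} if $y\le200$. Otherwise choose an even integer $J$ with $y/2\le J<y$. The left-hand side of~\eqref{eqn:hyp} is asymptotic to $J(1-2\theta)\log n$, so that~\eqref{eqn:hyp} holds for large $n$. Since $e^{-J/100}>e^{-J/4}$, Theorem~\ref{thm:general} shows that $\tau(A)>(J/100)\,n/k$ with probability at least $1-1/n$.
\end{proof}


\end{document}
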